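\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\meanc}{\vec{H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Minimal Cayley submanifolds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimal submanifolds of real dimension $2n$ with equal K\"ahler angles in a K\"ahler-Einstein manifold of complex dimension $2n$. For $n=2$ and non-zero scalar curvature they are known to be complex or Lagrangian. For every $n\geq 3$ we prove that
(a) this alternative holds for compact submanifolds of $\C P^{2n}$, and of any Hermitian symmetric space of compact type;
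(b) it fails for positive scalar curvature in general: every projective manifold of complex dimension $n$ is a counterexample, inside a suitable non-complete K\"ahler-Einstein manifold.
\end{abstract}

\section{Introduction}

The Cayley submanifolds of Harvey and Lawson \cite{hl} have equal K\"ahler angles when the ambient space is a Calabi-Yau fourfold. Ghigi \cite{g} took this property as a definition in any K\"ahler fourfold, and we use his terminology in all dimensions. Let $(M,J,g)$ be a K\"ahler manifold of complex dimension $2n$ and $N$ an immersed submanifold of real dimension $2n$, not necessarily orientable. For $X\in TN$ let $BX$ be the tangential part of $JX$. We call $N$ \emph{Cayley} if
$$
B^2=-\lambda^2\id
$$
for a function $\lambda:N\to[0,1]$, the cosine of the common K\"ahler angle. The complex points of $N$ are those where $\lambda=1$, and the Lagrangian points those where $\lambda=0$.

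Suppose that $\operatorname{Ric}=sg$ and that $N$ is connected, minimal and Cayley. If $n=2$ and $s\neq0$, then $N$ is complex or Lagrangian. This is due to Ghigi \cite{g} and to Salavessa and Valli \cite{sv}. For $n\geq3$ and $N$ compact and orientable, Salavessa and Valli proved the same conclusion when $s<0$, and showed that $\lambda$ is constant when $s=0$. For $s>0$ the conclusion is known under additional hypotheses on $N$, such as constancy of $\lambda$ (see \cite{sv,s}). To our knowledge the case $n\geq 3$, $s>0$ has otherwise remained open, even for $M=\C P^{2n}$. We prove the following results.

\begin{teo}\label{I}
Let $n\geq3$ and let $M$ be a K\"ahler-Einstein manifold of complex dimension $2n$ with $s>0$. Assume that all eigenvalues of its curvature operator are greater than $-s/(n^2-4)$. Then every compact connected minimal Cayley submanifold of $M$ is complex or Lagrangian. Compactness can be replaced by the existence of one local minimum of $\lambda$.
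\end{teo}

Symmetric spaces of compact type have non-negative curvature operator. So theorem \ref{I} applies to every Hermitian symmetric space of compact type and complex dimension $2n$, irreducible or not, with its K\"ahler-Einstein metric. The curvature hypothesis cannot be removed:

\begin{teo}\label{II}
Let $N$ be a connected projective manifold of complex dimension $n\geq3$ and $\Sigma\subset N$ a smooth ample divisor. Then $N$ embeds as a minimal Cayley submanifold in a K\"ahler-Einstein manifold of complex dimension $2n$ with $s>0$, so that its set of complex points is exactly $\Sigma$ and it has no Lagrangian points.
\end{teo}

Nor can compactness be weakened to completeness in the results of \cite{sv}. In particular the theorem for $n=2$, which is local, has no analogue for any larger $n$:

\begin{teo}\label{III}
For every $n\geq3$ and every $s\in\R$ there is a K\"ahler manifold of complex dimension $2n$ with $\operatorname{Ric}=sg$, containing a complete connected minimal Cayley submanifold on which $\lambda$ is not constant.
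\end{teo}

None of the theorems quoted above assumes $M$ complete, and the ambient manifolds of theorems \ref{II} and \ref{III} are thin neighbourhoods of $N$. We do not know whether an example as in theorem \ref{II} exists in a compact K\"ahler-Einstein manifold.

The formulas of section 3 come from \cite{g,sv,s}, and the use of the Weitzenb\"ock formula for $\omega|_N$ comes from \cite{sv}. There that formula is integrated. Here it is evaluated at a single critical point of $\lambda$, where we show that the covariant derivative of $\omega|_N$ vanishes. Theorems \ref{II} and \ref{III} follow from a general existence result, theorem \ref{IV}. The idea of building the ambient metric around a given submanifold is taken from Bryant's work on special Lagrangian embeddings \cite{br}; see also \cite{do}. The main difficulty in our case is the presence of complex points.

\section{Linear algebra of real $2n$-planes in $\C^{2n}$}

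Let $(V,J,g)$ be a Hermitian vector space of complex dimension $2n$, with $\omega(X,Y)=g(JX,Y)$. We extend $g$ complex bilinearly. Let $\xi\subset V$ be a real $2n$-plane with $B^2=-\lambda^2\id$. If $\lambda>0$, then $j=B/\lambda$ is an orthogonal complex structure on $\xi$, and $Z_1,\dots,Z_n$ will denote a unitary basis of its $(1,0)$-space.

\begin{lemma}\label{linear}
(a) If $\lambda<1$, then $V=\xi\oplus J\xi$. If $\nu=U+JU'$ is orthogonal to $\xi$, with $U,U'\in\xi$, then $g(\nu,JY)=(1-\lambda^2)g(U',Y)$ for all $Y\in\xi$.

(b) If $0<\lambda<1$, there is a unitary basis $u_1,\dots,u_n,v_1,\dots,v_n$ of $V^{1,0}$ with
$$
Z_a=\sqrt{\tfrac{1+\lambda}{2}}\;u_a+\sqrt{\tfrac{1-\lambda}{2}}\;\bar v_a .
$$
\end{lemma}

\begin{proof}
(a) Since $|BX|=\lambda|X|$, we have $\xi\cap J\xi=0$. Orthogonality means $U=-BU'$, so $g(\nu,JY)=-g(BU',BY)+g(U',Y)$.

(b) Put $Z_a^\pm=\frac12(Z_a\mp\I JZ_a)$. From $BZ_a=\I\lambda Z_a$ we get
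$g(Z_a^\pm,\overline{Z_b^\pm})=g(Z_a^\pm,\bar Z_b)=\frac12(1\pm\lambda)\delta_{ab}$ and $g(Z_a^+,Z_b^-)=g(Z_a^+,Z_b)=0$.
\end{proof}

Let $\mathcal R$ be a K\"ahler curvature operator on $\bigwedge^2V$, and put $Q(\zeta)=g(\mathcal R\zeta,\bar\zeta)$ for complex bivectors $\zeta$. Our normalization is that, for orthonormal $X,Y$, the bivector $X\wedge Y$ has length one and $Q(X\wedge Y)$ is the sectional curvature. Then $\mathcal R\omega$ is the Ricci form.

\begin{lemma}\label{upper}
If $\mathcal R\omega=s\omega$, $\mathcal R\geq-\mu\id$ and $0<\lambda<1$, then
$$
\sum_{a,b}Q(Z_a\wedge Z_b)\leq\frac n2(1-\lambda^2)\bigl(s+(n+2)\mu\bigr).
$$
\end{lemma}

\begin{proof}
The bivectors $\zeta_{ab}=u_a\wedge\bar v_b$ are orthonormal. Since $\mathcal R$ annihilates the bivectors of type $(2,0)$ and $(0,2)$,
\begin{align*}
\frac4{1-\lambda^2}\sum_{a,b}Q(Z_a\wedge Z_b)&=\sum_{a,b}Q(\zeta_{ab}-\zeta_{ba})\\
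&=4\sum_{a,b}Q(\zeta_{ab})-\sum_{a,b}Q(\zeta_{ab}+\zeta_{ba}).
\end{align*}
The last sum is at least $-\mu\sum|\zeta_{ab}+\zeta_{ba}|^2=-2n(n+1)\mu$. Write $\omega=\omega_++\omega_-$ according to the splitting of $V^{1,0}$ into the span of the $u_a$ and the span of the $v_a$. By the Bianchi identity $Q(\zeta_{ab})$ is the bisectional curvature of $u_a$ and $v_b$. Therefore
$$
4\sum_{a,b}Q(\zeta_{ab})=4g(\mathcal R\omega_+,\omega_-)=Q(\omega)-Q(\omega_+-\omega_-)\leq 2ns+2n\mu .
$$
The two estimates together give the claim.
\end{proof}

\section{Cayley submanifolds of K\"ahler $2n$-folds}

Let $N$ be a Cayley submanifold of a K\"ahler manifold $M$ with Ricci form $\rho$. We write $\nabla$ and $D$ for the Levi-Civita connections of $M$ and $N$, $h$ for the second fundamental form, $\meanc$ for its trace, and
$$
\beta=\omega|_N .
$$
Thus $d\beta=0$ and $|\beta|^2=n\lambda^2$. Our conventions are $\Delta=\dv\grad$ and $d^cu=-du\circ J$, so that $dd^c=2\I\partial\dbar$ and $\rho=dd^c\log|\Omega|$ for any local holomorphic volume form $\Omega$. On the open set $\{\lambda>0\}$ we have the almost complex structure $j=B/\lambda$, the orientation it defines, and the operator $d^c_ju=-du\circ j$.

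\begin{lemma}[\cite{sv}]\label{codiff}
On $\{\lambda>0\}$ we have $d^*\beta=(n-2)\,d^c_j\lambda$.
\end{lemma}

\begin{proof}
The form $*(\lambda^{n-2}\beta)=\beta^{n-1}/(n-1)!$ is closed. Hence
$$
0=d^*(\lambda^{n-2}\beta)=\lambda^{n-2}d^*\beta-(n-2)\lambda^{n-3}\beta(\grad\lambda,\cdot),
$$
and $\beta(\grad\lambda,\cdot)=\lambda\,d^c_j\lambda$.
\end{proof}

On $\{\lambda<1\}$ an orthonormal frame $e_1,\dots,e_{2n}$ of $TN$ is a complex frame of $(TM,J)$. Its complex exterior product $\varepsilon$ is a section of $K_M^{-1}|_N$, well defined up to sign. Define a real $1$-form by $\gamma=\operatorname{Im}(\nabla\varepsilon/\varepsilon)$. Up to sign conventions, the next proposition is in \cite{g} for $n=2$ and in \cite[\S3]{s} for all $n$.

\begin{prop}\label{maslov}
On $\{\lambda<1\}$, for any local holomorphic volume form $\Omega$,
\begin{gather}
(1-\lambda^2)\,\gamma(X)=g(\meanc,JX)-d^*\beta(X),\label{gamma1}\\
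\gamma=d\arg\Omega(\varepsilon)-(d^c\log|\Omega|)|_N .\label{gamma2}
\end{gather}
In particular $d\gamma=-\rho|_N$.
\end{prop}

\begin{proof}
The quotient $\nabla_X\varepsilon/\varepsilon$ is the complex trace of $e_i\mapsto D_Xe_i+h(X,e_i)$. By lemma \ref{linear}(a), $(1-\lambda^2)\gamma(X)=\sum_ig(h(X,e_i),Je_i)$. As $\omega$ is parallel,
$$
(D_X\beta)(Y,Z)=g(h(X,Z),JY)-g(h(X,Y),JZ),
$$
and the trace over $X,Y$ gives \eqref{gamma1}. For \eqref{gamma2}, write $\varepsilon=\Omega(\varepsilon)\,\Omega^{-1}$ and use $\nabla\Omega^{-1}=-\partial\log|\Omega|^2\otimes\Omega^{-1}$.
\end{proof}

\section{Minimal Cayley submanifolds: rigidity}

In this section $n\geq3$, $\rho=s\omega$, and $N$ is connected, minimal and Cayley. On $\{0<\lambda<1\}$ put
$$
f=\frac12\log\frac{1+\lambda}{1-\lambda},\qquad df=\frac{d\lambda}{1-\lambda^2}.
$$
Lemma \ref{codiff} and proposition \ref{maslov} give $\gamma=-(n-2)d^c_jf$, hence
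\begin{equation}\label{potential}
(n-2)\,dd^c_jf=s\beta .
\end{equation}
We have $d^c_jf\wedge\beta^{n-1}=(n-1)!\,\lambda^{n-1}*df$ and $\beta^n=n!\,\lambda^n\operatorname{vol}$. So the wedge product of \eqref{potential} with $\beta^{n-1}$ gives
\begin{equation}\label{elliptic}
\dv\Bigl(\frac{\grad\lambda^n}{1-\lambda^2}\Bigr)=\frac{n^2s}{n-2}\,\lambda^n .
\end{equation}

\begin{lemma}\label{lagr}
If $N$ has a Lagrangian point, then $N$ is Lagrangian.
\end{lemma}

\begin{proof}
Since $n\geq3$, the function $v=\lambda^n=n^{-n/2}|\beta|^n$ is of class $C^2$, and its $2$-jet vanishes at the zeros of $\beta$. So \eqref{elliptic} holds on all of $\{\lambda<1\}$. As $\lambda^2$ is smooth, we may regard it as a linear elliptic equation with smooth coefficients for $v\geq0$. By the strong maximum principle the zero set of $v$ is open. It is also closed.
\end{proof}

\begin{lemma}\label{parallel}
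Let $s\neq0$ and let $x$ be a critical point of $\lambda$ with $0<\lambda(x)<1$. Then $D\beta=0$ at $x$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the $(1,0)$-part of $df$ with respect to $j$. Then $d^c_jf=\I(df-2\alpha)$, so \eqref{potential} says that $d\alpha=c\beta$ for a constant $c\neq0$. Let $U,V,W$ be vector fields of type $(0,1)$ near $x$. As $\beta$ has type $(1,1)$,
$$
\alpha([U,V])=-d\alpha(U,V)=0
$$
identically. Therefore
$$
c\,\beta(W,[U,V])=d\alpha(W,[U,V])=-\alpha\bigl([W,[U,V]]\bigr).
$$
The right hand side vanishes at $x$, because $\alpha_x=0$. Since $W$ is arbitrary and $\beta$ is non-degenerate, $[U,V]_x$ has type $(0,1)$. Thus the Nijenhuis tensor of $j$ vanishes at $x$.

The fundamental form of $(g,j)$ is $\beta/\lambda$, and its differential $-\lambda^{-2}d\lambda\wedge\beta$ vanishes at $x$ too. On an almost Hermitian manifold $Dj$ is a pointwise linear expression in these two tensors \cite[Ch.~IX, \S4]{kn}. So $Dj=0$ at $x$, and the same holds for $D(\lambda j)$.
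\end{proof}

\begin{prop}\label{lower}
At a point $x$ as in lemma \ref{parallel} the curvature of $M$ satisfies
$$
\sum_{a,b}Q(Z_a\wedge Z_b)=\frac n2(1-\lambda^2)\Bigl(s+\frac{s}{n-2}\Bigr)+\sum_{a,b}|h(Z_a,\bar Z_b)|^2 .
$$
\end{prop}

\begin{proof}
Let $Q^N$ be the form defined by the curvature operator of $N$. The Weitzenb\"ock formula for the closed form $\beta$ is
$$
\tfrac12\Delta|\beta|^2=|D\beta|^2-g(dd^*\beta,\beta)+4\lambda^2\sum_{a,b}Q^N(Z_a\wedge Z_b);
$$
see \cite{sv} or \cite[\S\S2--3]{s}, where $|Z_a|^2=1/2$. At $x$ we have $d\lambda=0$ and $D\beta=0$. There \eqref{elliptic} gives
$$
\tfrac12\Delta|\beta|^2=n\lambda\Delta\lambda=\frac{n^2s}{n-2}\lambda^2(1-\lambda^2),
$$
while lemma \ref{codiff} and \eqref{potential} give $dd^*\beta=(1-\lambda^2)s\beta$. Hence
$$
4\sum_{a,b}Q^N(Z_a\wedge Z_b)=(1-\lambda^2)\,s\Bigl(\frac{n^2}{n-2}+n\Bigr)=2n(1-\lambda^2)\Bigl(s+\frac s{n-2}\Bigr).
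$$
The Gauss equation reads
$$
Q^N(Z_a\wedge Z_b)=Q(Z_a\wedge Z_b)+g\bigl(h(Z_a,\bar Z_a),h(Z_b,\bar Z_b)\bigr)-|h(Z_a,\bar Z_b)|^2 .
$$
Sum over $a,b$ and use $\sum_ah(Z_a,\bar Z_a)=\frac12\meanc=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{I}]
Let $x$ be a local minimum of $\lambda$. If $\lambda(x)=0$, then $N$ is Lagrangian by lemma \ref{lagr}. If $\lambda(x)=1$, then $\lambda=1$ near $x$. K\"ahler-Einstein metrics and their minimal submanifolds are real-analytic, by elliptic regularity, so $\lambda^2\equiv1$ and $N$ is complex.

Suppose that $0<\lambda(x)<1$, and let $-\mu$ be the least eigenvalue of $\mathcal R$ at $x$. Proposition \ref{lower} and lemma \ref{upper} give $(n+2)\mu\geq s/(n-2)$, which contradicts the hypothesis.
\end{proof}

Without any curvature hypothesis, a compact non-Lagrangian $N$ with $s\neq0$ must have complex points. Otherwise, by lemma \ref{lagr} and \eqref{potential}, $\beta$ would be an exact symplectic form on $N$. So the complex points in theorem \ref{II} are unavoidable.

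\section{The Monge-Amp\`ere equation near a submanifold}

We shall use two consequences of \cite{ca,gr}: a coherent analytic sheaf on a real-analytic manifold has vanishing $H^1$, and a closed real-analytic submanifold has a real-analytic tubular neighbourhood. We shall also use a theorem of Banach \cite{ba}: a symmetric $k$-linear form on Euclidean space attains its norm on the diagonal. By duality (see \cite{fl}) this says:
\begin{itemize}
\item[($*$)] a product of $k$ linear forms of norm one on $\R^q$ lies in the convex hull of the polynomials $\pm\langle\xi,y\rangle^k$, $|\xi|=1$.
\end{itemize}

The next proposition is of Cauchy-Kovalevskaya type. The submanifold need not lie in any hypersurface, so we give a direct proof by majorants, with weights in the spirit of Nagumo's norms.

\begin{prop}\label{MA}
Let $(M_0,\omega_0)$ be a real-analytic K\"ahler manifold of complex dimension $m$. Let $N$ be a real-analytic submanifold of codimension $q\geq1$, closed in $M_0$, and let $r$ be the distance from $N$. Let $s\in\R$ and let $G:M_0\to\R$ be real-analytic and zero on $N$. Then on a neighbourhood of $N$ there is a smooth real function $\psi=O(r^3)$ such that
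\begin{equation}\label{eqMA}
(\omega_0+dd^c\psi)^m=e^{G-2s\psi}\,\omega_0^m .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the form of the equation.}
The quotient $(\omega_0+dd^c\psi)^m/\omega_0^m$ is $1+\Delta\psi$ plus terms of degree at least two in $dd^c\psi$. Also $\Delta(r^2G)=(2q+4)G+O(r^2)$. So, after absorbing $r^2G/(2q+4)$ into the potential of $\omega_0$ and changing $G$ accordingly, we may assume $G=O(r^2)$.

Let $P\to N$ be the bundle of pairs of orthonormal frames of the tangent and normal bundles, with group $\Gamma=O(2m-q)\times O(q)$. The normal exponential map identifies functions near $N$ with $\Gamma$-invariant functions of $(x,y)$ near $P\times\{0\}$ in $P\times\R^q$. Let $V_1,\dots,V_l$ be the real-analytic frame of $TP$ formed by the $2m-q$ standard horizontal fields, followed by the fundamental fields of an orthonormal basis of the Lie algebra. The group $\Gamma$ acts orthogonally on their linear span. Let $\mathcal V$ be the unit sphere of this span.

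By a derivative we mean a derivative along the $V_i$ and the $\partial/\partial y_a$. Along $N$ the operators $\Delta$ and $\Delta_y+\sum_{i\leq 2m-q}V_i^2$ have the same principal symbol. So \eqref{eqMA} becomes
$$
\Delta_y\psi=\E(\psi),
$$
where $\E$ preserves invariant functions and $\E(\psi)$ is the sum of
\begin{equation}\label{terms}
e^G-1,\qquad e^G(e^{-2s\psi}-1),\qquad-\sum_{i\leq 2m-q}V_i^2\psi
\end{equation}
and of finitely many terms of the following kinds, with real-analytic coefficients $c(x,y)$:
\begin{itemize}
\item[(i)] $c$ times a first derivative of $\psi$;
\item[(ii)] $c$ times a second derivative of $\psi$, where $c(x,0)=0$;
\item[(iii)] $c$ times a product of at least two first or second derivatives of $\psi$.
\end{itemize}

\emph{Step 2: estimates for homogeneous terms.}
Count $e^G$ and $e^G-1$ among the coefficients, and expand each coefficient as $c=\sum c_\alpha(x)y^\alpha$. By analyticity there is a continuous invariant function $R\geq1$ on $P$ such that
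$$
|W_1\cdots W_i\,c_\alpha|\leq i!\,R^{1+|\alpha|+i}\qquad(i\geq0,\ W_1,\dots,W_i\in\mathcal V).
$$
Put $\delta=R^{-3}$ and $(p)_i=p(p+1)\cdots(p+i-1)$, with $(p)_0=1$. For integers $p,k\geq0$ let $\B_{p,k}$ be the closed convex hull in $C^\infty(P\times\R^q)$ of the functions $a(x)\langle\xi,y\rangle^k$ such that $|\xi|=1$ and
$$
|W_1\cdots W_i\,a|\leq(p)_i\,\delta^{-p-i}\qquad(i\geq0,\ W_1,\dots,W_i\in\mathcal V).
$$
This set is symmetric and $\Gamma$-invariant. It is bounded in $C^\infty$, hence compact. Moreover
\begin{equation}\label{rules}
\begin{aligned}
\B_{p,k}&\subset\B_{p+1,k},&\qquad \B_{p,k}\cdot\B_{p',k'}&\subset\B_{p+p',k+k'},\\
V_i\B_{p,k}&\subset p\,\B_{p+1,k},&\partial_{y_a}\B_{p,k}&\subset k\,\B_{p,k-1}.
\end{aligned}
\end{equation}
It is enough to check these on generators. The rule for products follows from ($*$), the Leibniz rule and the identity $\sum_\nu\binom i\nu(p)_\nu(p')_{i-\nu}=(p+p')_i$. The others are immediate. Next,
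\begin{equation}\label{onto}
\Delta_y\B_{p,k+2}=(k+1)(k+2)\,\B_{p,k},
\end{equation}
because this holds for the sets of generators and the left side is compact and convex. An invariant element of the right side has an invariant preimage, by averaging over $\Gamma$.

Finally, let $p=\max(1,k-1)$. Then $1+k\leq3p$ and $i!\leq(p)_i$. By ($*$), the part of degree $k$ in $y$ of each coefficient $c$ therefore lies in $q^k\B_{p,k}$.

\emph{Step 3: majorants.}
Let $u=\sum u_k$ be a formal series with $u_k$ homogeneous of degree $k$ in $y$, and let $\Phi=\sum\Phi_k\tau^k$ have non-negative coefficients. Write $u\ll_\nu\Phi$ if $u_k\in\Phi_k\B_{k-\nu,k}$ for $k\geq\nu$, and $u_k=0$ for $k<\nu$. By \eqref{rules}, $\ll_{\nu+1}$ implies $\ll_\nu$, and under products the majorants multiply and the indices $\nu$ add. With $E=(1-q\tau)^{-1}$ we have
$$
c\ll_{-1}E,\qquad c\ll_0q\tau E\ \text{ if }c(x,0)=0,\qquad e^G-1\ll_1q^2\tau^2E .
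$$
Suppose that $C=\sum_{k\geq2}C_k\tau^k$, with $C_k\geq0$, and that
\begin{equation}\label{ansatz}
\psi=\sum_{k\geq2}\psi_{k+2},\qquad\psi_{k+2}\in\frac{C_k}{(k+1)(k+2)}\,\B_{k-1,k+2}.
\end{equation}
Then \eqref{rules} gives
\begin{gather*}
\psi\ll_3\tau^2C,\qquad\partial_y\psi\ll_2\tau C,\qquad V\psi\ll_2\tau^2C,\\
\partial_y\partial_y\psi\ll_1C,\qquad V\partial_y\psi\ll_1\tau C,\qquad VV\psi\ll_1\tau^2C .
\end{gather*}
Inserting these in \eqref{terms} and in (i)--(iii) we find
\begin{equation}\label{major}
\E(\psi)\ll_1\Psi(\tau,C(\tau)).
\end{equation}
Here $\Psi(\tau,C)$ is a fixed convergent power series with non-negative coefficients, in which the monomials $1$, $\tau$ and $C$ do not occur.

Now let $C(\tau)$ be the solution of $C=\Psi(\tau,C)$ with $C(0)=0$. It converges by the implicit function theorem, it is $O(\tau^2)$, and its coefficients are non-negative. The part of degree $k$ of $\E(\psi)$ vanishes for $k\leq1$, and involves only $\psi_4,\dots,\psi_{k+1}$ for $k\geq 2$. If these are invariant and satisfy \eqref{ansatz}, that part is invariant and lies in $C_k\B_{k-1,k}$, by \eqref{major}. By \eqref{onto} it equals $\Delta_y\psi_{k+2}$ for an invariant $\psi_{k+2}$ as in \eqref{ansatz}. By induction we obtain an invariant formal solution.

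Choose $A$ with $C_k\leq A^k$. For $y\in\C^q$ we have
$$
|W_1\cdots W_i\,\psi_{k+2}|\leq A^k(k-1)_i\,\delta^{1-k-i}\,|y|^{k+2}.
$$
So the series converges with all its derivatives, locally uniformly on $\{|y|<\delta/A\}$. Its sum is smooth, and analytic in $y$. Hence it solves the equation near $P\times\{0\}$.
\end{proof}

\section{Minimal Cayley submanifolds: existence}

The curvature form of a Hermitian holomorphic line bundle is $-dd^c\log|\ell|$, where $\ell$ is a local holomorphic frame. When $j$ is integrable, equation \eqref{potential} therefore says that $e^{-f}$ is the norm of a holomorphic section of a line bundle with curvature $s\beta/(n-2)$. We prove a converse in which the section may vanish.

\begin{teo}\label{IV}
Let $n\geq3$, $s\in\R$, and let $(N,j,\beta)$ be a connected real-analytic K\"ahler manifold of complex dimension $n$, with metric $g_\beta$. Let $L$ be a Hermitian holomorphic line bundle on $N$ with curvature form $s\beta/(n-2)$. Let $\sigma$ be a holomorphic section of $L$, transverse to the zero section, with $t=|\sigma|<1$. If $s=0$, assume that $\sigma$ has no zeros. Then $N$ embeds as a minimal Cayley submanifold in a K\"ahler manifold $M$ of complex dimension $2n$ with $\rho=s\omega$, in such a way that
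$$
\omega|_N=\beta,\qquad\lambda=\frac{1-t^2}{1+t^2},\qquad g|_N=\frac{g_\beta}{\lambda}.
$$
\end{teo}

The metric of $L$ is real-analytic, since its curvature is. Let $\Sigma=\sigma^{-1}(0)$ and let $\bar N=(N,-j)$. We first construct the underlying complex manifold of $M$. Away from $\Sigma$ it is a neighbourhood of the diagonal in $N\times\bar N$.

\begin{lemma}\label{model}
There are a complex manifold $M_0$ of dimension $2n$, a holomorphic submersion $\pi:M_0\to N$ and a real-analytic section $\iota$ of $\pi$ with the following properties.
\begin{itemize}
\item[(a)] There is a nowhere zero holomorphic section $\Theta$ of $K_{M_0}\otimes\pi^*L^{n-2}$ with
\begin{equation}\label{volume}
\iota^*\Theta=t^2(1-t^2)^{-n}\,\beta^n\otimes\sigma^{n-2}.
\end{equation}
\item[(b)] Near $\iota(N\setminus\Sigma)$, the triple $(M_0,\pi,\iota)$ is isomorphic to $N\times\bar N$ with the first projection and the diagonal.
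\item[(c)] The metric $t^2(1-t^2)^{-1}g_\beta$ on the second factor, defined along $\iota(N\setminus\Sigma)$ by (b), extends to a real-analytic positive definite Hermitian metric on the bundle $\iota^*\ker d\pi$ over $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $N\setminus\Sigma$ take a neighbourhood of the diagonal in $N\times\bar N$. This is a complexification of $N\setminus\Sigma$, so the right side of \eqref{volume} has a unique holomorphic extension $\Theta$. This finishes the proof if $\Sigma$ is empty. From now on $s\neq0$, and we construct a second model near $\Sigma$.

\emph{Step 1: the manifold.}
Let $Y\to N$ be the bundle of lines in the holomorphic cotangent bundle, and let $M'$ be the total space of the line bundle $K_Y\otimes L^{n-2}$ over $Y$. Near a point of $\Sigma$ choose a frame $\ell$ of $L$ and coordinates $z_1,\dots,z_n$ with $\sigma=z_1\ell$. Write $|\ell|^2=e^{-k}$, so that $t^2=z_1\bar z_1e^{-k}$. Subscripts on $k$ denote partial derivatives. The matrix of $\partial\dbar k$ is a non-zero constant multiple of that of $g_\beta$. In this proof the indices $a,c$ run from $2$ to $n$.

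Let $(z,p)$ be the coordinates on $Y$ of the line spanned by $dz_1+\sum p_adz_a$. Let $w$ be the fibre coordinate on $M'$ given by the frame $dz\wedge dp\otimes\ell^{n-2}$, where $dz=dz_1\wedge\dots\wedge dz_n$ and $dp=dp_2\wedge\dots\wedge dp_n$. The form
$$
\Theta=dw\wedge dz\wedge dp\otimes\ell^{n-2}
$$
does not depend on these choices.

\emph{Step 2: a family of sections satisfying \eqref{volume}.}
Let $b=b_1dz_1+\dots+b_ndz_n$ be any real-analytic $(1,0)$-form, and let $\nabla$ be the Chern connection of $L$. The form $\nabla\sigma+t^2b\otimes\sigma$ does not vanish near $\Sigma$, so it defines a section of $Y$. In coordinates this section is
$$
p_a=z_1P_a,\qquad P_a=\frac{-k_a+t^2b_a}{A+z_1t^2b_1},\qquad A=1-z_1k_1 .
$$
We work in the ring of convergent power series in $z,\bar z$ at a point of $\Sigma$, and $\equiv$ denotes congruence modulo $z_1$. The operator $\dbar$ preserves such congruences. Put $\vartheta_a=\dbar P_a$. Then
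\begin{equation}\label{thetaa}
\dbar p_a=z_1\vartheta_a,\qquad\vartheta_a\equiv-\dbar k_a .
\end{equation}
A lift $\iota$ of this section to $M'$ is given by a function $w$. After division by $z_1^{n-1}$, condition \eqref{volume} becomes
$$
\dbar w\wedge\vartheta_2\wedge\dots\wedge\vartheta_n=\bar z_1u\;d\bar z_1\wedge\dots\wedge d\bar z_n,
$$
where $u$ is a unit independent of $b$. This is an equation $Xw=\bar z_1u$ for a vector field $X=\sum_{i=1}^n X_i\,\partial/\partial\bar z_i$. The coefficient $X_1\equiv\det(-k_{a\bar c})$ is a unit.

Regard $z$ and $\bar z$ as independent variables. Then $X$ is transverse to $\{\bar z_1=0\}$, so there is exactly one solution $w$ divisible by $\bar z_1$. The equation shows that $w=\bar z_1^2w'$, where $2X_1w'=u$ on $\{\bar z_1=0\}$. Thus $w'$ is a unit, and
\begin{equation}\label{theta1}
\dbar w=\bar z_1\vartheta_1,\qquad\vartheta_1=2w'\,d\bar z_1+\bar z_1\dbar w' .
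\end{equation}
The forms $\vartheta_1,\dots,\vartheta_n$ are a frame for the $(0,1)$-forms.

Condition \eqref{volume} and divisibility by $\bar\sigma$ do not depend on coordinates. So if $b$ is defined near all of $\Sigma$, these germs patch by uniqueness to a section $\iota$ of $M'$ near $\Sigma$.

Off $\Sigma$ we have $\iota^*\Theta\neq0$, so there the image of $\iota$ is totally real. By uniqueness of complexifications, a neighbourhood of it is identified with a neighbourhood of the diagonal in $N\times\bar N$. By the identity principle the identification respects $\pi$ and $\Theta$. Thus (a) and (b) hold for every $b$.

\emph{Step 3: the choice of $b$.}
Under this identification the restrictions of $dw$ and $dp_a$ to $\ker d\pi$ correspond to the forms $\dbar w$ and $\dbar p_a$ on $N$. Let $\langle\ ,\ \rangle$ be the Hermitian product of $g_\beta$ on $(0,1)$-forms, antilinear in the second variable. For the metric in (c), the Gram matrix of $dw,dp_a$ is $(1-t^2)e^k$ times the Hermitian matrix with entries
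$$
\langle\vartheta_1,\vartheta_1\rangle,\qquad\langle\vartheta_a,\vartheta_c\rangle,\qquad\frac{\bar z_1}{z_1}\langle\vartheta_1,\vartheta_a\rangle .
$$
Hence (c) holds near our point if and only if
\begin{equation}\label{divis}
\langle\vartheta_1,\vartheta_a\rangle\equiv0\qquad(a=2,\dots,n).
\end{equation}
Indeed this is the condition for the mixed entries to be analytic. When it holds they vanish on $\Sigma$, so the matrix is positive definite there.

Let a superscript $0$ refer to the choice $b=0$. The field $X$ does not differentiate $z_1$, and $X\equiv X^0$ by \eqref{thetaa}. Uniqueness of the solution on $\{z_1=0\}$ gives $w\equiv w^0$, hence $\vartheta_1\equiv\vartheta_1^0$. The fields $T_a=A\,\partial/\partial z_a+z_1k_a\,\partial/\partial z_1$ are a frame of $\ker\nabla\sigma\subset T^{1,0}N$, and
$$
P_a-P_a^0=\frac{t^2\,b(T_a)}{A(A+z_1t^2b_1)} .
$$
Conjugating and applying $\partial$ we get
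$$
\bar\vartheta_a\equiv\bar\vartheta_a^0+\bar z_1e^{-k}\bar A^{-2}\,\overline{b(T_a)}\,dz_1 .
$$
Therefore
$$
\langle\vartheta_1,\vartheta_a\rangle\equiv\langle\vartheta_1^0,\vartheta_a^0\rangle+\bar z_1u'\,\overline{b(T_a)},\qquad u'=e^{-k}\bar A^{-2}\langle\vartheta_1^0,d\bar z_1\rangle,
$$
and $u'$ is a unit independent of $b$.

On $\Sigma$ the form $\vartheta_1^0$ is a multiple of $d\bar z_1$, by \eqref{theta1}, and $\vartheta_a^0=-\dbar k_a$ is a multiple of $g_\beta(\partial/\partial z_a,\cdot)$. These are orthogonal, as $a\neq1$. So $\langle\vartheta_1^0,\vartheta_a^0\rangle$ lies in the ideal $(z_1,\bar z_1)$, say $\langle\vartheta_1^0,\vartheta_a^0\rangle\equiv-\bar z_1u'\bar F_a$. Condition \eqref{divis} is then equivalent to
$$
b(T_a)=F_a\quad\text{modulo }\bar z_1\qquad(a=2,\dots,n).
$$
Thus forms $b$ for which (c) holds exist near each point of $\Sigma$. Given one of them, the others are obtained by adding sections of the sheaf $\mathcal S$ of real-analytic $(1,0)$-forms whose restriction to $\ker\nabla\sigma$ is divisible by $\bar\sigma$. On a neighbourhood of $\Sigma$ this sheaf is locally free, so its $H^1$ vanishes. The local choices can therefore be corrected to a single form $b$ near $\Sigma$ for which (c) holds.

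\emph{Step 4: gluing.}
Choose open sets $\Sigma\subset U_1\subset\bar U_1\subset U_2$, with $\bar U_2$ inside the domain of the section just constructed. Restrict the second model to $U_2$ and the first to $N\setminus\bar U_1$. Shrink both around their sections so that over $U_2\setminus\bar U_1$ they correspond exactly under the identification of step 2, and glue them. The result is Hausdorff, since each piece is the full preimage of an open subset of $N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{IV}]
Identify $N$ with $\iota(N)\subset M_0$. We shrink $M_0$ around $N$ whenever necessary. Along $N$ we have $TM_0=TN\oplus\ker d\pi$. Using a tubular neighbourhood, choose a real-analytic function $\chi$ such that $\chi$ and $d\chi$ vanish along $N$, and whose Hessian on $\ker d\pi$ is one half of the metric of lemma \ref{model}(c). Put
$$
\omega_0=\pi^*\beta+dd^c\chi .
$$
Then $\omega_0|_N=\beta$. Along $N$ we have $dd^c\chi(U,JU)=\operatorname{Hess}\chi(U,U)+\operatorname{Hess}\chi(JU,JU)$. This is non-negative, and positive for $0\neq U\in\ker d\pi$. So $\omega_0$ is a K\"ahler form near $N$.

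At a point of $N\setminus\Sigma$ write a tangent vector of $N\times\bar N$ as $U=(X,X')$. Then $JU=(jX,-jX')$ and $\operatorname{Hess}\chi(U,U)=\frac12t^2(1-t^2)^{-1}|X'-X|_\beta^2$. Hence
\begin{equation}\label{metric}
|U|_{\omega_0}^2=\frac{|X|_\beta^2+t^2|X'|_\beta^2}{1-t^2}.
\end{equation}
The metric induced on $N$ is therefore $(1+t^2)(1-t^2)^{-1}g_\beta$, and by continuity this holds along $\Sigma$ too. So $N$ is Cayley, with $B=\lambda j$ and $\lambda=(1-t^2)/(1+t^2)$.

Passing from the product metric $g_\beta\oplus g_\beta$ to \eqref{metric} multiplies the norm of a $(2n,0)$-form by $t^{-n}(1-t^2)^n$. By \eqref{volume}, $|\Theta|_{\omega_0}$ is therefore constant along $N$. Multiply $\Theta$ by a positive number so that this constant is $1$. Apply proposition \ref{MA} to $G=\log|\Theta|_{\omega_0}^2-2s\chi$, and put
$$
\varphi=\chi+\psi,\qquad\omega=\omega_0+dd^c\psi=\pi^*\beta+dd^c\varphi .
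$$
Since $\psi=O(r^3)$, the forms $\omega$ and $\omega_0$ agree at the points of $N$. So $\omega$ is K\"ahler on a neighbourhood $M$ of $N$, and $N$ is still Cayley, with the same induced metric and the same $\lambda$.

Equation \eqref{eqMA} says that $\log|\Theta|_\omega=s\varphi$. If $\ell$ is a local holomorphic frame of $L$ and $\Theta=\Omega\otimes\ell^{n-2}$, this reads
\begin{equation}\label{norm}
\log|\Omega|_\omega=s\varphi-(n-2)\,\pi^*\log|\ell| .
\end{equation}
Applying $dd^c$ we get $\rho=s\,dd^c\varphi+s\,\pi^*\beta=s\omega$.

It remains to prove minimality. Over $N\setminus\Sigma$ take $\ell=\sigma$. By \eqref{volume}, $\Omega|_N$ is real, so $d\arg\Omega(\varepsilon)=0$. Also $d\varphi$ vanishes along $N$, and $\pi$ is holomorphic and restricts to the identity on $N$. Hence \eqref{gamma2} and \eqref{norm} give
$$
\gamma=(n-2)\,d^c_j\log t=-\frac{(n-2)\,d^c_j\lambda}{1-\lambda^2}=-\frac{d^*\beta}{1-\lambda^2},
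$$
the last equality by lemma \ref{codiff}. Comparing with \eqref{gamma1} we see that $\meanc$ is orthogonal to $J(TN)$, as well as to $TN$. So $\meanc=0$ on $N\setminus\Sigma$, and by continuity on $N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{II}]
Let $L=\mathcal O(\Sigma)$. A power of $L$ is very ample, and a root of the corresponding Fubini-Study metric is a real-analytic metric on $L$ with positive curvature form $\beta$. Let $\sigma$ be a section defining $\Sigma$, scaled so that $|\sigma|<1$. Apply theorem \ref{IV} with $s=n-2$. Then $\lambda>0$ everywhere, and $\lambda=1$ exactly on $\Sigma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{III}]
Suppose that $f$ is a positive non-constant function on a real-analytic K\"ahler manifold $(N,\beta)$, with $(n-2)dd^cf=s\beta$. Theorem \ref{IV} applies to the trivial bundle with $\sigma=1$ and $|\sigma|=e^{-f}$, and gives $\lambda=\tanh f$. We choose the data so that $g_\beta/\lambda$ is complete.

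If $s>0$, take $N=\C^n$ and $f=1+|z|^2$, so that $g_\beta$ is Euclidean. If $s=0$, take the unit ball with the Bergman metric and $f=2+\operatorname{Re}z_1$. In both cases $g_\beta/\lambda\geq g_\beta$ is complete.

If $s<0$, take the unit ball, $u=-\log(1-|z|^2)$ and $f=e^{-u/2}$. From $-dd^ce^{-u}\geq0$ we get $du\wedge d^cu\leq dd^cu$, so
$$
-dd^cf=\frac f2\Bigl(dd^cu-\frac12\,du\wedge d^cu\Bigr)\geq\frac f4\,dd^cu .
$$
Thus $\beta=(n-2)s^{-1}dd^cf$ is a K\"ahler form. Since $\lambda\leq f$, the metric $g_\beta/\lambda$ dominates a positive multiple of the Bergman metric, and is complete.
\end{proof}

\end{document}
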